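\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}
\title{The even-odd energy difference of the trapped unitary Fermi gas from the self-consistent Bogoliubov-de Gennes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Self-consistent even-odd energy difference}
\institute{}
\pacs{74.20.Fg}{BCS theory and its development}
\pacs{67.85.Lm}{Degenerate Fermi gases}

\abstract{
The Bogoliubov-de Gennes equations of a harmonically trapped Fermi gas at the Feshbach resonance are treated together with their gap equation, without the local density approximation or a model pseudopotential. It is proved that the quasiparticle energy of one added atom is $[\chi+o(1)]\,\xi^{1/6}(24N)^{1/9}\hbar\omega$, and the corresponding formula is proved for anisotropic traps. The universal number $\chi$ is strictly positive. It is fixed by the spectral gap of a one-dimensional problem, whose pair potential is shown to exist, to be unique, and to be the limit of the self-consistent pair potential at the surface of the cloud.}
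\begin{document}
\maketitle

The energy difference between systems of odd and even particle number is one of the oldest signatures of pairing. It has been studied in nuclei \cite{BMP}, in small metallic grains \cite{ML} and in trapped Fermi gases (for a review of the latter see \cite{GPS}). At the Feshbach resonance there are Monte Carlo \cite{CB,BSG} and density functional \cite{Bulgac} results for a few tens of atoms. For a large cloud Son \cite{Son} argued that the unpaired atom stays at the surface. By dimensional analysis he obtained an excess energy growing as $N^{1/9}$, with an unknown universal prefactor $\chi$. Csord\'as, Homa and Sz\'epfalusy \cite{CHS} found this law numerically by extending the pseudopotential method to the Bogoliubov-de Gennes (BdG) equations. Recently Beane, Orlando and Reffert \cite{BOR} reduced the BdG equations to coupled Airy equations, estimated $\chi$ numerically and constructed an effective field theory of the surface state.

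In both of these BdG calculations the pair potential is an input. It is taken from the local density approximation (LDA), being proportional to $\mu-U_{ext}$ inside the cloud and zero outside. The quasiparticle, however, lives in a layer of thickness $\sim R(d/R)^{4/3}$, where $R$ is the Thomas-Fermi radius and $d$ the oscillator length. In this layer the gradient correction $\propto|\nabla U_{ext}|^2/(\mu-U_{ext})^2$ \cite{CAS,Hellerman} is of the same order as the LDA term, so the pair potential has to be found from the gap equation. The BdG operator of the layer has been written down in ref.~\cite{BLORS}, with the profile left undetermined. To our knowledge it has not been shown that this profile is well defined, or that the self-consistent spectrum obeys Son's law.

The purpose of this paper is to prove both statements. We consider a balanced two-component gas at zero temperature and infinite scattering length, in the BCS mean-field theory. No assumption is made about the shape of the pair potential, apart from its being bounded and nonnegative, or about the position of the extra atom.

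In units $\hbar=2m=1$ the BdG equations are $\hat\Omega\phi_n=\epsilon_n\phi_n$, with $\phi_n=(u_n,v_n)$ and
\begin{equation}
\hat\Omega=H\tau_3+\Delta(x)\tau_1,\qquad H=-\nabla^2+W(x).
\end{equation}
Here $\tau_i$ are Pauli matrices, $W=U_{ext}-\mu$ and $U_{ext}=\frac14\sum_i\omega_i^2x_i^2$. The spectrum is symmetric about zero. As in refs.~\cite{CHS,BOR}, the background is not readjusted when the atom is added, so that
\begin{equation}
E^{(N+1)}-E^{(N)}-\mu=\epsilon_{min},
\label{def}
\end{equation}
where $\epsilon_{min}$ is the smallest $|\epsilon_n|$ and $N$ is the mean particle number of the even state.

For $\nu>0$ let $\mathcal R=(\hat\Omega-i\nu)^{-1}$. The first column $(G,F)$ of its kernel, as a function of $y$ with the source at $x$, satisfies
\begin{equation}
(H-i\nu)G+\Delta F=\delta_x,\qquad (H+i\nu)F=\Delta G .
\label{green}
\end{equation}
The function $F$ is continuous, and its value at $y=x$ will be denoted by $A_\nu(x)$. The pair wave function is $\pi^{-1}\int_0^\infty{\rm Re}\,F\,d\nu$. At resonance it must have the pole $\Delta/(8\pi|x-y|)$ and no regular part at $y=x$ \cite{Bruun,BY}. Subtracting the pole under the integral gives the gap equation
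\begin{gather}
\int_0^\infty d\nu\,[A_\nu(x)-f_\nu\Delta(x)]=0,\label{gap}\\
f_\nu=\int\frac{d^3q}{(2\pi)^3}\frac1{q^4+\nu^2}=\frac1{4\pi\sqrt{2\nu}} .\nonumber
\end{gather}
For constant $W=-\mu<0$ and constant $\Delta>0$ this is the usual equation, in which $A_\nu/\Delta$ decreases strictly with $\Delta$. Its only root is $\Delta=\delta\mu$, and the density is $(\mu/\xi)^{3/2}/3\pi^2$, with the mean-field values $\delta\approx1.16$ and $\xi\approx0.59$ \cite{GPS}.

Let $\bar\omega=(\omega_1\omega_2\omega_3)^{1/3}$, let $\omega_{min}$ be the smallest frequency, and keep the frequency ratios fixed. The results are the following.

(i) \emph{For all large $\mu/\bar\omega$, eq.~(\ref{gap}) has a bounded positive solution in the trap.}

(ii) \emph{For the linear potential $W=z$ there is exactly one solution $\Delta_*\ge0$ that is bounded on every slab $|z|\le L$ and satisfies, uniformly in the transverse coordinates,}
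\begin{equation}
\lim_{z\to-\infty}\Delta_*/|z|=\delta,\qquad \lim_{z\to+\infty}\Delta_*=0 .
\label{bc}
\end{equation}
\emph{It is a positive, continuously differentiable function of $z$ alone, and the number}
\begin{equation}
e_*=\inf_{q}\,\inf{\rm spec}\left|(-\partial_z^2+q^2+z)\tau_3+\Delta_*(z)\tau_1\right|
\label{estar}
\end{equation}
\emph{is strictly positive.}

(iii) \emph{Take any bounded positive solutions in the trap with $\mu/\bar\omega\to\infty$. Around a point $x_0$ of the surface $W=0$, with $\mathcal E=|\nabla W(x_0)|$ and the $z$ axis along the outer normal, $\mathcal E^{-2/3}\Delta(x_0+\mathcal E^{-1/3}y)$ converges locally uniformly to $\Delta_*$. Moreover, in ordinary units and with $\chi=2^{-1/3}e_*$,}
\begin{equation}
\epsilon_{min}=[\chi+o(1)]\,\xi^{1/6}(24N)^{1/9}\,\hbar\,\bar\omega^{1/3}\omega_{min}^{2/3}.
\label{main}
\end{equation}

The form of eq.~(\ref{main}), including the anisotropy, is the one predicted in ref.~\cite{Son}. The proof rests on a maximum principle for eq.~(\ref{gap}). Several of its devices are borrowed from elliptic equations: the rescaling method of Gidas and Spruck \cite{GS}, the comparison of positive solutions through their ratio (cf.\ \cite{BO}) and Agmon's weights \cite{Agmon}.

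We begin with general considerations, in which $W$ is any real polynomial of degree at most two and $\Delta$ is measurable, with $0\le\Delta\le C(1+|x|^2)$. Such a $\Delta$ is called a solution if the integral in (\ref{gap}), cut off at $\nu=\Lambda$, tends to zero as a distribution for $\Lambda\to\infty$. The letters $C$ and $c$ stand for positive constants, and $\|\cdot\|$ is the $L^2$ norm.

If a square integrable $\phi$ solves $(\hat\Omega-i\nu)\phi=0$ outside a ball, then $|\nabla^2\phi|\le C|x|^2|\phi|$ far away. The norm of $\nabla\phi$ on the shell $L<|x|<2L$ is therefore $o(L)$, and a cutoff with gradient $O(1/L)$ leaves no boundary term in Green's formula. It follows that $\hat\Omega$ is essentially self-adjoint on test functions, and that (\ref{green}) has only one square integrable solution.

The same partial integration, applied to ${\rm Re}\langle\tau_1\phi,\hat\Omega\phi\rangle$, shows that a zero mode has $\int\Delta|\phi|^2=0$. Then $H\phi=0$, so $\phi$ is real analytic. Hence \emph{there is no zero mode if $\Delta$ is nonzero on a set of positive measure, or if $W$ is constant.}

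Consider two pair potentials $\Delta_1,\Delta_2$ with the same $W$, $\nu$ and $x$. Multiply the complex conjugate of the first equation (\ref{green}) for $\Delta_1$ by $F_2$, and use the second equation for $\Delta_2$. This gives
\begin{equation}
A_2(x)=\int dy\,(\Delta_2\bar G_1G_2+\Delta_1\bar F_1F_2).
\label{two}
\end{equation}
For $\Delta_1=\Delta_2$ we obtain the Ward identity
\begin{equation}
A_\nu(x)=\int dy\,k_\nu(x,y)\Delta(y),\quad k_\nu=|G|^2+|F|^2 .
\label{ward}
\end{equation}
The kernel $k_\nu$ is symmetric, because the second column of $\mathcal R$ is $(\bar F,-\bar G)$ and $\mathcal R$ equals its transpose. By (\ref{ward}), the integral in (\ref{two}) converges absolutely if $(1+\Delta_1)/(1+\Delta_2)$ and its inverse are bounded. In that case we subtract (\ref{two}) from its complex conjugate with the indices interchanged, and find
\begin{equation}
|A_1(x)-A_2(x)|\le\int dy\,\sqrt{k_1k_2}\;|\Delta_1-\Delta_2| .
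\label{diff}
\end{equation}
For $\Delta_1=0$ and bounded $\Delta_2=\Delta$, eqs.~(\ref{two}), (\ref{ward}) and the Schwarz inequality give
\begin{equation}
A_\nu(x)\le\int dy\,|G^0|^2\Delta ,
\label{born}
\end{equation}
where $G^0$ is the Green function of $H-i\nu$. We shall use the notation
\begin{equation}
I[\psi](x)=\int_0^\infty\! d\nu\left[\int dy\,k_\nu(x,y)\psi(y)-f_\nu\psi(x)\right],
\label{I}
\end{equation}
in which the gap equation reads $I[\Delta]=0$.

Next we examine short distances. Take concentric balls $B_r$ of radius $r$, and a smooth cutoff $\zeta$ equal to one on $B_2$ and supported in $B_3$. Let $x\in B_1$. In this step the constants depend only on a bound for $|W|+\Delta$ on $B_3$. Let $g$ be the Green function of $-\nabla^2-i\nu$ with the source at $x$, so that
\[
|g|^2=\frac{e^{-\sqrt{2\nu}\,|y-x|}}{16\pi^2|y-x|^2},\qquad\|g\|^2=f_\nu .
\]
Then $(G,F)=(\zeta g,0)-\sigma$, where $\sigma=\mathcal R\rho$ and
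\[
\rho=\left(W\zeta g-2\nabla\zeta\cdot\nabla g-g\nabla^2\zeta,\ \Delta\zeta g\right).
\]
From $A_\nu(x)=-\sigma_2(x)=\int(\bar G\rho_2-\bar F\rho_1)$ we get
\begin{equation}
A_\nu(x)=\int|g|^2\zeta^2\Delta+\int(\bar\sigma_2\rho_1-\bar\sigma_1\rho_2).
\label{param}
\end{equation}
For $\nu\ge1$ one has $\|\rho\|\le C\nu^{-1/4}$ and $\|\sigma\|\le\|\rho\|/\nu$, so the last term is $O(\nu^{-3/2})$. Moving $x$ to $x'$ changes $g$ and $\rho$ by at most $C|x-x'|^{1/2}$ in norm. The last term therefore has a H\"older constant $O(\nu^{-5/4})$ for the exponent $1/2$.

Low frequencies are handled by the spectral theorem. Let $\phi$ and $\tilde\phi$ be the two columns of $\mathcal R$ at $\nu=1$. Since $A_\nu$ is real,
\begin{gather}
\int_0^1A_\nu(x)\,d\nu=A_{\nu=1}(x)+\langle\tilde\phi,\varphi(\hat\Omega)\phi\rangle,\label{low}\\
\varphi(E)=\int_0^1\frac{(1-\nu^2)E}{E^2+\nu^2}\,d\nu .\nonumber
\end{gather}
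The function $\varphi$ is bounded, and continuous except at $E=0$. Consequently
\[
b_\Lambda(x)=\int_0^\Lambda d\nu\left[A_\nu(x)-\int|g|^2\zeta^2\Delta\right]
\]
converges uniformly on $B_1$ to a function $b$ with $\|b\|_{C^{1/2}(B_1)}\le C$. Now $\int_0^\infty|g|^2d\nu=1/(16\pi^2|y-x|^4)$, which is the kernel of the singular integral $\frac1{16}\sqrt{-\nabla^2}$. On $B_1$ the gap equation is thus equivalent to
\begin{equation}
\sqrt{-\nabla^2}\,(\zeta^2\Delta)=16\,b .
\label{half}
\end{equation}

We quote the interior Schauder estimate (see \cite{RO}, sect.~6): if $u$ is bounded and $\sqrt{-\nabla^2}\,u=b$ in $B_1$, then $\|u\|_{C^{3/2}(B_{1/2})}\le C(\sup|u|+\|b\|_{C^{1/2}(B_1)})$. It shows that \emph{solutions are locally bounded in $C^{3/2}$}, that is, their gradient is H\"older continuous with exponent $1/2$. The integrand of (\ref{gap}) is then $O(\nu^{-5/4})$, and the equation holds at every point.

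These formulas are continuous under weak limits. Let $W_n\to W$ locally uniformly, and let $\Delta_n$ be locally uniformly bounded and converge weakly to a $\Delta$ of at most quadratic growth. Suppose that $\rho_n\to\rho$ weakly in $L^2$, with supports in a fixed ball. The functions $\mathcal R_n\rho_n$ are bounded in $L^2$ and locally in $H^2$. Every limit point solves the limiting equation, so they converge locally uniformly to $\mathcal R\rho$. They also converge in norm, because $\nu\|\mathcal R_n\rho_n\|^2={\rm Im}\langle\rho_n,\mathcal R_n\rho_n\rangle$.

Thus $(G,F)$ converges in norm, $A_\nu(x)$ converges, and $\mathcal R_n\to\mathcal R$ strongly. If $\hat\Omega$ has no zero mode, bounded functions of $\hat\Omega_n$ that are continuous away from zero converge strongly as well \cite{RS}. By (\ref{param}) and (\ref{low}), $b_\Lambda$ and $b$ then converge pointwise and boundedly. In particular, \emph{a locally bounded sequence of solutions has a locally uniformly convergent subsequence, and the limit is a solution} if it obeys the growth condition. The excluded case $\Delta=0$ is a solution trivially. Passage to subsequences will not be mentioned again.

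\emph{A solution is either zero or everywhere positive.} Indeed, $\Delta(x)=0$ implies $\int k_\nu\Delta=0$ for almost every $\nu$, and $k_\nu(x,y)>0$ for $y$ near $x$. The zero set is therefore open as well as closed.

To exclude the zero solution we use a form of Cooper's instability \cite{Cooper}. Call the pair $(W,\Delta)$ stable if $\int\eta\,I[\eta]\,dx\le0$ for all test functions $\eta\ge0$. If $\Delta>0$ on the support of $\eta$, then
\[
2\eta(x)\eta(y)\le\eta(x)^2\frac{\Delta(y)}{\Delta(x)}+\eta(y)^2\frac{\Delta(x)}{\Delta(y)}
\]
there, and (\ref{ward}) gives
\begin{equation}
\iint k_\nu\,\eta(x)\eta(y)\le\int\eta^2A_\nu/\Delta .
\label{schur}
\end{equation}
So positive solutions are stable. For $\psi=\eta$ the bracket in (\ref{I}) is at least $-f_\nu\eta(x)$. For $\nu\ge1$ it is $O(\nu^{-3/2})$, since $\|g\|\,\|\sigma\|=O(\nu^{-3/2})$. By Fatou's lemma, stability is preserved under the limits just described.

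On the other hand, \emph{the pair $W=-1$, $\Delta=0$ is not stable.} For this pair $\int k_\nu\,dy=1/(8\pi\,{\rm Re}\sqrt{-1-i\nu})$, which behaves as $1/(4\pi\nu)$ for small $\nu$. Take the test functions $\eta(x/L)$. By Fatou's lemma again, $L^{-3}\int\eta I[\eta]$ tends to $+\infty$ with $L$.

We come to the maximum principle. Let $\Delta_1,\Delta_2$ be positive solutions with the same $W$, to which (\ref{diff}) applies. Put
\[
D=|\Delta_1-\Delta_2|,\quad \Phi=\sqrt{\Delta_1\Delta_2},\quad k=\sqrt{k_1k_2}.
\]
Suppose that $D\le\lambda(\Phi+\varepsilon)$ everywhere, for constants $\lambda>0$ and $\varepsilon\ge0$, with equality at $x$. We may take $\Delta_1(x)>\Delta_2(x)$. Equation (\ref{ward}) and the Schwarz inequality give
\[
\int k\Phi\,dy\le\sqrt{A_1A_2}\le\frac{\Phi(x)}2\sum_i\frac{A_i(x)}{\Delta_i(x)} .
\]
Also $2k\le k_1+k_2$, and $\int kD\,dy\ge A_1-A_2$ by (\ref{diff}). Combine these three inequalities, subtract $f_\nu[\lambda\Phi(x)+\lambda\varepsilon-D(x)]=0$ and integrate over $\nu$. The terms containing $A_i$ vanish by the two gap equations, and there remains
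\begin{equation}
\int\! d\nu\!\int\! dy\,k\,[\lambda(\Phi+\varepsilon)-D]\le\frac{\lambda\varepsilon}2\sum_iI_i[1](x).
\label{mp}
\end{equation}
The integrand on the left is nonnegative. For $\varepsilon=0$ the right side is absent, so $D=\lambda\Phi$ near $x$. The set on which equality holds is then open and closed. Hence \emph{if $D/\Phi$ attains its supremum, it is constant.}

Constant potentials can now be treated completely. \emph{For $W=1$ the only bounded solution is zero.} Replacing $\Delta$ by a limit of its translates, we may suppose that the supremum is attained, at $x$. If it is positive, (\ref{born}) gives $A_\nu(x)\le\Delta(x)\|G^0\|^2<f_\nu\Delta(x)$, in contradiction with (\ref{gap}).

\emph{For $W=-1$ the only bounded stable solution is $\Delta=\delta$.} All limits of translates of such a solution are stable, hence positive, and so $\inf\Delta>0$. Compare it with the constant $\delta$. If $\sup D/\Phi>0$, this supremum is attained by a limit of translates. By the maximum principle that limit is a positive constant other than $\delta$, which does not solve (\ref{gap}).

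We now turn to the trap. Choose the unit of length so that $\omega_{min}^2\mu=1$. In these units, which are those of the surface layer, the limit of a large cloud is still $\mu\to\infty$, and we take $\mu\ge1$. One has
\begin{equation}
1+W/\mu\le|\nabla W|^2\le C(1+W/\mu),
\label{slope}
\end{equation}
and the second derivatives of $W$ are $O(1/\mu)$. The local wave number
\[
\kappa=(1+W^2)^{1/4}
\]
satisfies $|\nabla\kappa|\le C$, and the second derivatives of $\kappa^2$ are bounded. From here on the constants for the trap depend only on the frequency ratios.

The first task is an upper bound. \emph{There is a $K_0\ge1$ with the following property. If $K\ge K_0$ and $0\le\Delta\le K\kappa^2$, then at every point $x$, with $M=K\kappa(x)^2$ and $\Lambda\ge K_0M$,}
\begin{equation}
\int_0^\Lambda d\nu\,[A_\nu(x)-f_\nu M]\le-M^{3/2}/K_0 .
\label{barrier}
\end{equation}
Here $\Delta$ need not be a solution.

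Suppose that this fails for $K_0=1,2,\dots$. Move $x$ to the origin and rescale so that $M=1$. Then $W_n\to0$ and $\Lambda_n\to\infty$, the upper bounds $K\kappa^2$ tend to one locally in $C^2$, and $\Delta_n$ has a weak limit $0\le\Delta\le1$. By (\ref{param}), $A_\nu(0)-f_\nu\le C\nu^{-3/2}$ for $\nu\ge1$, uniformly in $n$, while the integral over $\nu\le1$ converges. Fatou's lemma gives $\int_0^\infty[A_\nu(0)-f_\nu]d\nu\ge0$ for the limit. But by (\ref{born}) we have $A_\nu(0)<f_\nu$ unless $\Delta=1$ almost everywhere. In that case $A_\nu=(2\pi)^{-3}\int d^3q/(q^4+1+\nu^2)<f_\nu$ too. This contradiction proves (\ref{barrier}).

For a bounded solution, $\Delta/\kappa^2$ attains its maximum $K$. If $K\ge K_0$, eq.~(\ref{barrier}) at that point contradicts (\ref{gap}). Therefore
\begin{equation}
\Delta\le K_0\kappa^2 .
\label{upper}
\end{equation}

The same estimate yields existence. For a large integer $n$ put $\Lambda_n=n^3$ and $J_n=\int_0^{\Lambda_n}f_\nu\,d\nu$. Consider the convex set of functions that vanish for $|x|>n$ and lie between $1/(nJ_n)$ and $K_0\kappa^2$ for $|x|\le n$. Define
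\[
(T\Delta)(x)=\frac1{J_n}\left[\int_0^{\Lambda_n}A_\nu(x)\,d\nu+\frac1n\right],\quad|x|\le n,
\]
and $T\Delta=0$ elsewhere. By (\ref{barrier}) and $A_\nu\ge0$, the map $T$ leaves the set invariant. There are no zero modes, so $T$ turns weak convergence into bounded pointwise convergence. It is thus continuous and compact in $L^2$, and has a fixed point $\Delta_n$ by Schauder's theorem. The fixed point satisfies
\[
\int_0^{\Lambda_n}[A_\nu-f_\nu\Delta_n]\,d\nu=-1/n,\qquad|x|\le n .
\]

By (\ref{schur}) and Fatou's lemma, a weak limit $\Delta$ of the $\Delta_n$ is stable. It is not zero when $\mu$ is large. Otherwise, rescaling about the centre of the trap with $\mu$ as the unit of energy, we would find the pair $W=-1$, $\Delta=0$ to be stable. So $\hat\Omega$ has no zero mode, the functions $b_{\Lambda_n}$ converge to $b$, and $\Delta$ satisfies (\ref{half}). We have constructed a positive solution obeying (\ref{upper}). Its boundedness will follow from (\ref{decay}) below. In what follows $\Delta$ is any positive solution obeying (\ref{upper}).

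Take a sequence of such solutions, and points $x_n$ with $|W(x_n)|\to\infty$. Use $1/\kappa(x_n)$ as the unit of length around $x_n$. The limit is a bounded stable solution for $W=\pm1$, and these have been determined. This proves the LDA outside the surface layer: with $W_-=\max(-W,0)$,
\begin{equation}
|\Delta-\delta W_-|=o(|W|)\quad\text{as }|W|\to\infty,
\label{lda}
\end{equation}
uniformly in $\mu$.

If instead $W(x_n)$ stays bounded and $\mu\to\infty$, no rescaling is needed. By (\ref{slope}), $W$ tends to a linear function of slope $\mathcal E\ge1$. The limiting solution inherits (\ref{lda}), so it is not zero, and is therefore positive. The two cases together show that $\Delta\ge c\kappa^2$ on the region $W\le1$, for all large $\mu$. Consequently there is a constant $\beta$ such that
\begin{equation}
W+\beta\Delta\ge\kappa^2/2\quad\text{everywhere}.
\label{well}
\end{equation}

A positive pair potential keeps the spectrum away from zero, much as the mass term does in the bound of Vafa and Witten \cite{VW}. For real $\nu$ and test functions $\phi$, the algebra of the Pauli matrices gives
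\begin{multline}
{\rm Re}\langle(\tau_3+\beta\tau_1)\phi,(\hat\Omega-i\nu)\phi\rangle\\
=\int\left[|\nabla\phi|^2+(W+\beta\Delta)|\phi|^2\right].
\label{form}
\end{multline}
By (\ref{well}) and closure, we have on the whole domain of $\hat\Omega$
\begin{equation}
\|\nabla\phi\|+\|\kappa\phi\|\le C\|\kappa^{-1}(\hat\Omega-i\nu)\phi\| .
\label{coer}
\end{equation}
For $\nu=0$ this says that $\epsilon_{min}\ge c$ in the units of the layer, which is the lower bound in Son's law. It remains to show that $\epsilon_{min}$ has a limit.

For this we need to control the region outside the cloud. Let $s\in\{-1,0,1\}$, and let $0\le\psi\le\kappa^2$ with $\psi=W^s$ where $W\ge2$. We claim that, as $w=W(x)\to\infty$,
\begin{equation}
I[\psi](x)=-\tfrac18\,w^{s+1/2}\,[1+o(1)].
\label{vac}
\end{equation}
The $o$-terms here and in the derivation are uniform in $\mu$ and $\nu$.

Let $g$ now be the Green function of $-\nabla^2+w-i\nu$. It decays at the rate $p={\rm Re}\sqrt{w-i\nu}$, where $p^2\ge\max(w,\nu/2)$, and $\|g\|^2=1/(8\pi p)$. Again $(G,F)=(g,0)-\sigma$ with $\sigma=\mathcal R\rho$, and this time $\rho=((W-w)g,\Delta g)$. In the unit ball $B$ around $x$ we have $|W-w|+\Delta=o(w)$ by (\ref{slope}) and (\ref{lda}). Outside $B$ this quantity is at most $C(w+|y-x|^2)$.

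Choose a fixed smooth function $\theta$ of $y-x$ that equals one outside $B$ and satisfies $0\le\theta\le\min(1,2|y-x|)$. Put $\Theta=\exp(\alpha\sqrt w\,\theta)$, with $0<\alpha\le1/4$. Then $\Theta|g|\le e^{-p|y-x|/2}/(4\pi|y-x|)$, and so
\[
\|\rho\|=o(w)\|g\|,\qquad\|\kappa^{-1}\Theta\rho\|=o(\sqrt w)\|g\| .
\]
Apply (\ref{coer}) to $\Theta\sigma$. The commutator $[\hat\Omega,\Theta]$ is supported in $B$, where $\kappa^2\approx w$. It contributes at most $C\alpha(\|\nabla(\Theta\sigma)\|+\|\kappa\Theta\sigma\|)$, which is absorbed by the left side when $\alpha$ is a small constant. Hence $\|\kappa\Theta\sigma\|=o(\sqrt w)\|g\|$. Furthermore $\|\sigma\|\le\|\rho\|/\nu$, and (\ref{form}) gives $\|\kappa\sigma\|^2\le C\|\rho\|^2/\nu$. It follows that
\begin{align*}
\|\sigma\|_{L^2(B)}&=o(1)\min(1,w/\nu)\,\|g\|,\\
\int_{y\notin B}\kappa^2k_\nu\,dy&\le C\|g\|^2\min\left(we^{-2\alpha\sqrt w},\,w^2/\nu\right).
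\end{align*}
The second expression contributes $O(w^{3/2}e^{-\alpha\sqrt w})$ after integration over $\nu$.

In $B$ the second derivatives of $W^s$ are $O(w^{s-1})$, and the linear Taylor term drops out by symmetry. Thus $\int_B|g|^2\psi=w^s\|g\|^2[1+O(p^{-2})]$, and
\[
\int_Bk_\nu\psi\,dy=w^s\|g\|^2\,[1+o(1)\min(1,w/\nu)].
\]
Finally $\int_0^\infty(\|g\|^2-f_\nu)d\nu=-\sqrt w/8$, and the $\nu$-integral of $\|g\|^2\min(1,w/\nu)$ is $O(\sqrt w)$. This proves (\ref{vac}).

As a first application, let $\psi_\pm$ equal $\kappa^2$ for $W<2$ and $W^{\pm1}$ for $W\ge2$. Fix $w_0>2$ so that $I[\psi_\pm]<0$ where $W\ge w_0$. By (\ref{upper}) there is a $C_0$ with $\Delta\le C_0\psi_-$ for $W\le w_0$. Suppose that the ratio $\Delta/(C_0\psi_-+\varepsilon\psi_+)$, with $\varepsilon>0$, had a supremum $\lambda>1$. By (\ref{lda}) it would be attained, at a point with $W>w_0$. There
\[
0=I[\Delta]\le\lambda I[C_0\psi_-+\varepsilon\psi_+]<0,
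\]
which is impossible. Letting $\varepsilon\to0$, we obtain
\begin{equation}
\Delta\le C_0/W\quad\text{for }W\ge2 .
\label{decay}
\end{equation}
This completes the proof of (i).

By (\ref{upper}), (\ref{lda}) and (\ref{decay}), every limit of trap solutions at the surface, rescaled to slope one, satisfies the conditions listed in (ii). So a solution with these properties exists, and we have to prove that it is unique.

Consider any such solution. Limits of its transverse translates obey the same conditions, so they are positive. Hence the solution is bounded away from zero on every slab. Together with (\ref{bc}) this gives (\ref{well}) and (\ref{coer}), and then (\ref{vac}) by the derivation above. These hold uniformly for the solution and for the limits of its translates.

Suppose that $\Delta_1\ne\Delta_2$ are two such solutions. By (\ref{bc}), the inequality (\ref{diff}) applies to them. Choose $w_0$ so that $I_i[1]<0$ for $z\ge w_0$, also for the limits of translates. For $0<\varepsilon\le1$ let
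\[
\lambda_\varepsilon=\sup\frac{D}{\Phi+\varepsilon}\ge\lambda_1>0 .
\]
Since $D/\Phi\to0$ as $z\to-\infty$, there is a $Z$ such that $D/\Phi<\lambda_1/2$ for $z\le-Z$. Since $D\to0$ as $z\to+\infty$, the heights of a maximizing sequence converge to some finite $z_\varepsilon>-Z$. A limit of transverse translates of the pair attains the value $\lambda_\varepsilon$ at this height. By (\ref{mp}), $I_1[1]+I_2[1]\ge0$ at that point, so $z_\varepsilon<w_0$. Therefore
\[
\lambda_\varepsilon\le\lambda\equiv\sup_{-Z\le z\le w_0}D/\Phi<\infty .
\]

Letting $\varepsilon\to0$, we find $D\le\lambda\Phi$ in the whole space, with $\lambda>0$. Another limit of transverse translates attains equality in the slab. By the maximum principle it has $D/\Phi=\lambda$ everywhere, which contradicts (\ref{bc}). The solution $\Delta_*$ is thus unique, and in particular invariant under transverse translations.

After a transverse Fourier transformation, the bottom of the spectrum of the corresponding $|\hat\Omega_*|$ is the number $e_*$ of eq.~(\ref{estar}). It is positive by (\ref{coer}). This proves (ii), and uniqueness also gives the convergence of the pair potential stated in (iii).

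We can now determine $\epsilon_{min}$. At the end of the longest axis of the cloud the slope is one, and the coefficients of $\hat\Omega$ converge locally uniformly to those of $\hat\Omega_*$. Test functions form a core for $\hat\Omega_*$. Using them as trial functions for $\|\hat\Omega\phi\|/\|\phi\|$, we get $\limsup\epsilon_{min}\le e_*$.

Conversely, let $\phi$ be a normalized eigenfunction belonging to $\epsilon_{min}$. By (\ref{coer}),
\begin{equation}
\|\nabla\phi\|+\|\kappa\phi\|\le C .
\label{loc}
\end{equation}
Take a smooth partition $\sum_j\eta_j^2=1$, with supports in cubes of side $L\ge1$. Then $\sum_j\|[\hat\Omega,\eta_j]\phi\|^2\le C/L^2$. So at least one nonzero piece $\phi'=\eta_j\phi$ satisfies
\[
\|\hat\Omega\phi'\|\le(\epsilon_{min}+C/L)\|\phi'\| .
\]
By (\ref{coer}), its cube contains a point where $\kappa\le C$. Let $\mu\to\infty$ at fixed $L$. On this cube the coefficients converge uniformly to those of the surface problem with some slope $\mathcal E\ge1$, whose spectral gap is $\mathcal E^{2/3}e_*\ge e_*$. Hence $\liminf\epsilon_{min}\ge e_*-C/L$ for every $L$. In ordinary units we have shown that
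\begin{equation}
\epsilon_{min}=[e_*+o(1)]\,(\hbar^2\omega_{min}^2\mu)^{1/3}.
\label{mu}
\end{equation}

It remains to express $\mu$ through $N$. We now use $\mu$ as the unit of energy, so that $\omega_i\to0$. The density is $n(x)=2\sum_{\epsilon_j<0}|u_j(x)|^2$. Let $h_t=e^{-tH}\delta_x$. The BdG equations show that the $t$-derivative of $e^{t\epsilon_j}\langle h_t,u_j\rangle$ is $e^{t\epsilon_j}\langle\Delta h_t,v_j\rangle$. Integrating from $0$ to $1$, and writing $P$ for the projection on negative energies, we get
\[
n(x)=2\left\|e^{\hat\Omega}P(h_1,0)-\int_0^1dt\,e^{t\hat\Omega}P(0,\Delta h_t)\right\|^2 .
\]
By Mehler's formula, $\|h_1\|^2\le Ce^{-cU_{ext}(x)}$, and $h_t$ is at most $e^t$ times the free heat kernel. Equations (\ref{upper}) and (\ref{decay}) imply $\Delta\le C/(1+U_{ext})$ in the present units. Hence $\|\Delta h_t\|\le Ct^{-3/4}/(1+U_{ext}(x))$, and
\[
n(x)\le C\,[1+U_{ext}(x)]^{-2}.
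\]
This bound is integrable in the variables $\omega_ix_i$.

Fix these variables at a point off the surface. Around it $W$ tends to a constant, and $\Delta$ tends to $\delta W_-$ by (\ref{lda}). The functions $h_t$ converge in norm, and $e^{t\hat\Omega}P$ converges strongly. So $n(x)$ tends to the density of the uniform gas, $(W_-/\xi)^{3/2}/3\pi^2$. Dominated convergence gives
\[
\mu=[1+o(1)]\,\xi^{1/2}(3N)^{1/3}\hbar\bar\omega .
\]
Inserting this into (\ref{mu}), we arrive at eq.~(\ref{main}).

In conclusion, the $N^{1/9}$ law holds for the self-consistent BdG equations at unitarity, with a positive prefactor that is the same for all harmonic traps. The localization of the extra atom also follows from the equations. For a spherical trap, eq.~(\ref{loc}) confines it to a layer of thickness of order $R(d/R)^{4/3}$ and, through the bound on the gradient, excludes a parametrically thinner one. This is the scaling found in the models of refs.~\cite{CHS,BOR}. The pair potential in that layer, however, is not the LDA profile used there. It is differentiable and strictly positive across the Thomas-Fermi surface, so the two profiles differ at leading order. The mean-field value of $\chi$ is the one given by eq.~(\ref{estar}) with $\Delta_*$.

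The limits of the result should be stated. It concerns the mean-field theory with a frozen background, eq.~(\ref{def}). Nothing is claimed for the exact many-body problem, or for functionals containing a diagonal mean field \cite{Bulgac}. We have not computed $\chi$, and do not know how far it lies from the LDA estimates. Nor have we obtained a rate of convergence, or shown that the infimum in (\ref{estar}) is at $q=0$. The numerical solution of the gap equation for $W=z$, which by (ii) has a unique answer, would decide the value of $\chi$ and the position of this infimum.

\end{document}
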